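# Locally connected Slovak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Slovak space is a compact metric space whose homeomorphism group is infinite cyclic and generated by a minimal homeomorphism. We prove two realization theorems for such spaces.

1) A compact connected ANR is homotopy equivalent to a Slovak ANR if and only if its Euler characteristic is zero. The same condition characterizes the compact connected Hilbert cube manifolds which admit a minimal homeomorphism. Both statements hold with $\mathbb Z$ replaced by any nontrivial countable torsion-free abelian group.

2) Every countably infinite group is the full homeomorphism group of a Peano continuum on which it acts minimally.

**Keywords:** Group of homeomorphisms · Minimal space · Slovak space · Absolute neighborhood retract · Hilbert cube manifold · Peano continuum

## 1 Introduction

An action of a group on a compact metric space $X$ is *minimal* if all orbits are dense. Two basic problems are to decide which spaces carry minimal actions, and how small the group $H(X,X)$ of all self-homeomorphisms of such a space can be. Downarowicz, Snoha and Tywoniuk [DST] showed that this group can consist of the iterates of a single minimal homeomorphism. They called infinite spaces with this property *Slovak spaces*.

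The following is known.

1. Every countable group is isomorphic to $H(X,X)$ for some Peano continuum $X$ [dGW]. This theorem, which motivated [DST], gives no minimality.
2. The Slovak spaces of [DST] are indecomposable continua. Decomposable ones appear in [BCF], and related rigid spaces are studied in [AR], [BCO], [DSS]. We know of no locally connected Slovak space in the literature.
3. Every homeomorphism of a compact absolute neighborhood retract (ANR) with nonzero Euler characteristic has a periodic point [Fu].
4. The classical constructions of minimal homeomorphisms on ANRs use a locally free circle action [FH] or a skew product over a given minimal system [GW]. A general homotopy type provides neither.
5. Outside the class of ANRs the obstruction (3) disappears, and minimal continua can have any finitely generated cohomology [DPS].

We show that (3) is the only homotopical obstruction, even for Slovak spaces, and that minimality can be added to (1). Let $Q$ denote the Hilbert cube.

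**(a)** If $K$ is a compact connected ANR with $\chi(K)=0$, then $K\times Q$ admits a minimal homeomorphism (Theorem 1). This decides which compact connected Hilbert cube manifolds admit one.

**(b)** For every such $K$ there is a Slovak ANR $X$ with $X\times Q$ homeomorphic to $K\times Q$ (Theorem 3). In (a) and (b), the group $\mathbb Z$ can be replaced by any nontrivial countable torsion-free abelian group. There are also finite-dimensional Slovak ANRs, including simply connected ones (Corollary 1).

**(c)** Every countably infinite group is the full homeomorphism group of a Peano continuum on which it acts minimally (Theorem 4).

The proof of (a) uses approximation by conjugation [AK] in the Baire category form of [FH] and [GW]. In place of a circle action we use a flow on a suitable ANR, built from Asimov's round handles [As]. For (b) we take, as in [DST], the closure of a graph, and we arrange that an adjacency relation can be read from the topology. The oscillating discontinuities of [DST] are replaced by folds, which preserve local contractibility. For (c) we construct a locally connected minimal subshift. Writing patterns along maximal separated sets is a device from the theory of strongly irreducible subshifts [GTWZ], [FSZ]. Here it has to be carried out along paths.

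## 2 Preliminaries

All spaces are separable and metrizable. A *$Q$-manifold* is a space locally homeomorphic to $Q$. A closed subset of a $Q$-manifold is a *$Z$-set* if the manifold can be instantly homotoped off it. A *$Z$-embedding* is an embedding onto a $Z$-set. For compact ANRs we write $K\approx K'$ if $K\times Q$ and $K'\times Q$ are homeomorphic. This implies homotopy equivalence.

We will use the following facts. See [Ch] for (Q1)–(Q4), [Br] for (Q5), [Hu] for (Q6), and [HW], [Kr] for (Q7).

- **(Q1)** If $K$ is a compact ANR, then $K\times Q$ is a $Q$-manifold and $K\approx K'$ for a finite polyhedron $K'$. Simple homotopy equivalent finite CW complexes are related by $\approx$.
- **(Q2)** If $\pi:K\to K'$ is a surjection of compact ANRs with contractible fibers, then $\pi\times\mathrm{id}_Q$ is a uniform limit of homeomorphisms. In particular $K\approx K'$.
- **(Q3)** A map from a compact space into a $Q$-manifold, which is a $Z$-embedding on a closed subset, can be approximated by $Z$-embeddings without changing it on that subset.
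- **(Q4)** Let $\varphi_s$, $s\in[0,1]$, be a homotopy between two $Z$-embeddings of a compact space into a $Q$-manifold. Suppose each track $\{\varphi_s(x):s\in[0,1]\}$ lies in a member of an open cover $\mathcal U$. Then there is a homeomorphism $a$ with $a\varphi_0=\varphi_1$ which is $\mathcal U$-close to the identity. It can be supported in any given neighborhood of the image of the homotopy.
- **(Q5)** If the bonding maps of an inverse sequence of compact spaces are uniform limits of homeomorphisms, then the inverse limit is homeomorphic to the first space.
- **(Q6)** If $A\subset K$ and $K'$ are compact ANRs and $q:A\to K'$ is continuous, then $K\cup_qK'$ is an ANR.
- **(Q7)** In an $n$-manifold, a closed set of dimension at most $n-2$ is nowhere dense and separates no connected open set. In a $Q$-manifold this holds for every finite-dimensional closed set.

**Lemma 1.** *Let a countable group $G$ act freely on a compact $Q$-manifold $M$. Let $A$ be a disjoint union of countably many compact polyhedra $A_i$, and let $A^0\subset A$ be a subpolyhedron. Let $\varphi:A\to M$ be a map which is a $Z$-embedding on each $A^0\cap A_i$. Then $\varphi$ can be approximated, without change on $A^0$, by maps $\psi$ which are $Z$-embeddings on each $A_i$ and satisfy*
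$$g\psi(p)\ne\psi(q)\quad\text{whenever } q\notin A^0 \text{ and } (g,p)\neq(1,q).$$

*Proof.* The maps agreeing with $\varphi$ on $A^0$ form a Baire space. By (Q3), those sending every $A_i$ onto a $Z$-set form a dense $G_\delta$.

Fix $g\in G$ and disjoint compact sets $B,C\subset A$ with $C\cap A^0=\emptyset$. The condition $g\psi(B)\cap\psi(C)=\emptyset$ is open. It is also dense: make $\psi(B)$ a $Z$-set, and then push $\psi(C)$ slightly off $g\psi(B)$, changing $\psi$ only near $C$. Countably many such conditions cover all cases with $p\ne q$. The case $p=q$ follows from freeness. $\square$

Call a point $x\in X$ *singular* if there are an open set $V\ni x$ and a closed set $F\subset X$ with $\dim F\le2$ such that $V\setminus F$ is a union of two disjoint open sets, both having $x$ in their closures. The set $\Sigma(X)$ of singular points is preserved by every homeomorphism.

**Lemma 2.** *Let a countable group $G$ act on $X$. Suppose that $\Sigma(X)$ is the disjoint union of nonempty path connected sets $g\Sigma_n$ ($g\in G$, $n\ge0$), each closed in $\Sigma(X)$. Suppose that their closures in $X$ are pairwise disjoint, except that*
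$$g\overline{\Sigma_{n-1}}\cap g\overline{\Sigma_{n}}=\{gx_{n}\}\qquad(n\ge1),$$
*where the sequence $(x_n)$ is dense in $X$. Then the action is faithful and $H(X,X)=G$.*

*Proof.* By Sierpiński's theorem, a continuum has no nontrivial countable partition into closed sets. Hence the sets $g\Sigma_n$ are the path components of $\Sigma(X)$. A homeomorphism $h$ therefore permutes their closures and preserves the intersection graph of these closures. This graph is a disjoint union of one-sided infinite paths, indexed by $G$. So there is $g$ with $h(\overline{\Sigma_n})=g\overline{\Sigma_n}$ for all $n$. Then $h(x_n)=gx_n$ for $n\geq1$, and $h=g$ by density. The action is faithful because the sets $g\Sigma_0$ are distinct. $\square$

## 3 Minimal actions on Hilbert cube manifolds

We first give a criterion for an action to be a limit of minimal ones. The actions of a countable group $G$ on a compact space $M$ form a closed subset of $H(M,M)^G$, hence a Polish space.

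**Proposition 1.** *Let $G$ act freely on a compact $Q$-manifold $M$. Let $F\subset M$ be a $Z$-embedded compact polyhedron which meets every orbit closure and has pairwise disjoint translates. Suppose that for every nonempty open $V\subset M$ there is a homotopy $\varphi:F\times[0,1]\to M$ such that $\varphi_0$ is the inclusion, $\varphi_1(F)\subset V$, and the family $\{g\circ\varphi:g\in G\}$ is equicontinuous.*

*Then a generic element of the closure of the conjugacy class of the action is free and minimal.*

*Proof.* Fix $V$, a finite symmetric set $S\subset G$ and $\delta>0$. We construct a homeomorphism $h$ with
$$h(F)\subset V,\qquad d(hsh^{-1},s)\le\delta\quad(s\in S).\tag{3.1}$$

Choose $N$ such that $\operatorname{diam}g\varphi(\{x\}\times J)<\delta/2$ for all $g\in G$, all $x\in F$ and all intervals $J$ of length $1/N$. Let $|g|$ be the word length in the subgroup generated by $S$, and let $B=\{g:|g|\le N+1\}$.

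By Lemma 1 we may perturb $\varphi$ to a $Z$-embedding whose image has pairwise disjoint translates. We retain $\varphi_1(F)\subset V$, and the diameter bound, with $\delta$ in place of $\delta/2$, for $g\in B$. Choose an open neighborhood $D$ of the image such that the sets $gD$, $g\in B$, are disjoint. By (Q4) there are homeomorphisms $a_1,\dots,a_N$ supported in $D$ such that
$$a_l\,\varphi_{(l-1)/N}=\varphi_{l/N},\qquad d(ga_ly,gy)<\delta\quad(y\in M,\ g\in B).$$
Put $k_0=\mathrm{id}$ and $k_l=a_l\cdots a_1$. Define
$$h=g\,k_{N-|g|}\,g^{-1}\ \text{ on } gD\quad(|g|\le N),$$
and let $h$ be the identity elsewhere. Then $h(F)=\varphi_1(F)\subset V$.

Let $s\in S$ and $y\in D$. If $|g|,|sg|\le N$, then
$$hs(gy)=sg\,k_{N-|sg|}(y),\qquad sh(gy)=sg\,k_{N-|g|}(y).$$
The two indices differ by at most one, so these points are $\delta$-close. At all remaining points $x$, the map $h$ fixes both $x$ and $sx$. This proves (3.1).

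For the action conjugated by $h$, every orbit closure meets $h(F)$, so every orbit meets $V$. The hypotheses are invariant under conjugation. Hence the actions all of whose orbits meet $V$ are dense in the closure of the conjugacy class. By compactness they form an open set. The actions in which a given $g\ne1$ has no fixed point also form an open dense set. Now apply Baire's theorem, with $V$ ranging over a countable base. $\square$

We have to produce an action satisfying these hypotheses. Until the end of Proposition 2, $K$ is a finite connected polyhedron with $\chi(K)=0$. We write $S^1=\mathbb R/\mathbb Z$. A *round $k$-cell* is a copy of $S^1\times D^k$ attached along $S^1\times S^{k-1}$. We fix a base point $*\in S^{k-1}$.

**Lemma 3.** *There is a finite connected graph $\Gamma$ such that $K$ is simple homotopy equivalent to a complex obtained from $S^1\times\Gamma$ by successively attaching round cells with $k\ge2$. Each attaching map, restricted to $S^1\times\{*\}$, is homotopic to the inclusion of a circle $S^1\times\{p\}$.*

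*Proof.* In this proof "equivalent" means simple homotopy equivalent. We may homotope attaching maps and transport them along equivalences [Co]. We may assume that $K$ is a CW complex with one vertex $p$. Let $\Gamma$ be its 1-skeleton.

Attach a round 2-cell to $S^1\times\Gamma$ by $(\theta,\zeta)\mapsto(\theta+\zeta,p)$, and call the result $L_1$. This adds a 2-cell spanning $S^1\times\{p\}$ and a 3-cell with null-homotopic attaching map. Adding one 3-cell for each edge of $\Gamma$ gives a complex equivalent to $(D^2\times\Gamma)\vee S^3$. One 4-cell then gives a complex equivalent to $\Gamma$. Hence $K$ is equivalent to $L_1$ with cells $e_1,\dots,e_r$ of dimensions $n_i\ge2$ attached. Since $\chi(L_1)=\chi(K)=0$, half of the $n_i$ are even.

Let $L\supset L_1$ be connected, let $k\geq2$, and let $\alpha:S^{k-1}\to L$ and $\beta:S^k\to L$ be arbitrary. We claim that one round $k$-cell has the same effect as two cells attached along $\alpha$ and $\beta$.

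Indeed, the round cell attached by $(\theta,u)\mapsto\alpha(u)$ consists of a $k$-cell attached along $\alpha$ and a $(k+1)$-cell with null-homotopic attaching map. Insert $\beta$ on a small $k$-ball in $S^1\times S^{k-1}$ missing $S^1\times\{*\}$ and $\{0\}\times S^{k-1}$. The $(k+1)$-cell is then attached along a map homotopic to $\beta$. The restriction to $S^1\times\{*\}$ is constant. It is therefore homotopic to the inclusion of $S^1\times\{p\}$, which is null-homotopic in $L_1$. This proves the claim.

Apply the claim to $e_1,\dots,e_r$ in turn, with $\beta$ constant. We obtain a complex equivalent to $K\vee\bigvee_iS^{n_i+1}$. Taking for $\alpha$ the inclusion of a wedge summand $S^m$, and $\beta$ constant, replaces $S^m$ by $S^{m+2}$. So we may arrange that half of the spheres have some dimension $m$ and the other half have dimension $m+1$. Finally we remove the spheres in pairs, taking for $\alpha$ and $\beta$ the inclusions of $S^m$ and $S^{m+1}$. $\square$

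**Lemma 4.** *There is a compact connected smooth manifold $N\approx K$ with the following structure. It carries a smooth function $\lambda:N\to[0,1]$ and smooth vector fields $\xi,\rho$ with $\rho\lambda=0$. Its interior contains a compact connected codimension zero submanifold $P=S^1\times\Pi$ and disjoint annuli $Z_1,\dots,Z_m$. Moreover:*

- **(N1)** *$\lambda^{-1}(0)=P$ and $\lambda^{-1}(1)=\partial N$. The field $\xi$ vanishes on $P$ and on circles $C_1,\dots,C_m$ in $\operatorname{int}N\setminus P$. Elsewhere $\xi\lambda>0$.*
- **(N2)** *$P$ has a neighborhood $S^1\times\Pi'$, where $\Pi'$ is $\Pi$ with an outer collar, on which $\rho=\partial_\theta$. On the collar, $\lambda$ depends only on the collar coordinate $s$, and $\xi=\lambda\,\partial_s$.*
- **(N3)** *Near $C_j$ there are coordinates $(\theta,a,b)\in S^1\times\mathbb R^{k_j}\times\mathbb R^{l_j}$, with $k_j\ge2$, in which*
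$$\lambda=\mathrm{const}-|a|^2+|b|^2,\qquad \xi=-a\,\partial_a+b\,\partial_b,\qquad\rho=\partial_\theta.$$
- **(N4)** *$Z_j$ is bounded by $C_j$ and a circle $S^1\times\{p_j\}\subset\partial P$, and otherwise misses $P$. Both fields are tangent to $Z_j$. The coordinate $\theta$ extends over $Z_j$ with $\xi\theta=0$ and $\rho\theta=1$.*

*Proof.* We thicken the complex of Lemma 3 in $\mathbb R^n$. Take $n\geq 2d+3$, where $d$ is the dimension of that complex. Let $\Pi$ be a regular neighborhood of $\Gamma$ in $\mathbb R^{n-1}$. Embed $N_0=S^1\times\Pi'$ in $\mathbb R^n$, and define $\lambda,\xi$ on it as in (N2), with $\lambda$ flat at $P$.

Suppose $N_{j-1}\subset\mathbb R^n$ thickens the first $j-1$ round cells, with $\lambda$ constant on the boundary and $\xi$ pointing outward. The stable manifolds of $C_1,\dots,C_{j-1}$ have dimension at most $d<\dim\partial\Pi$. So for a generic $p_j\in\partial\Pi$, all $\xi$-trajectories starting in the collar over $S^1\times\{p_j\}$ reach $\partial N_{j-1}$. They arrive along a circle $\sigma$ parametrized by $\theta$.

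The manifold $N_{j-1}$ has a spine of dimension at most $d$. By general position, the next attaching map is homotopic to an embedding into $\partial N_{j-1}$ which equals $\sigma$ on $S^1\times\{*\}$. Also by general position, it extends to a proper embedding of $S^1\times D^{k_j}$ into $\mathbb R^n\setminus\operatorname{int}N_{j-1}$. The normal bundle of this embedding is orientable, hence trivial. A tubular neighborhood is thus a round handle $S^1\times D^{k_j}\times D^{l_j}$, and we attach it to get $N_j$.

Extend $\lambda$ and $\xi$ as for an ordinary handle, taking the product with $S^1$. This creates one critical circle $C_j$ of the form (N3), whose stable manifold contains the core. The trajectories through $\sigma$ converge to $C_j$ and keep their coordinate $\theta$. The closure of their union is $Z_j$.

At the end put $N=N_m$ and rescale $\lambda$ and $\xi$ suitably. On each $Z_j$ use $\theta$ and $\lambda$ as coordinates to define $\partial_\theta$. A partition of unity extends these fields, together with the fields $\partial_\theta$ near $P$ and near the $C_j$, to a field $\rho$ tangent to the levels of $\lambda$. $\square$

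The field $\xi$ exits through $\partial N$. In the next proof we turn it back, using one more dimension, and then collapse all the limit sets into $P$.

**Proposition 2.** *There are a compact ANR $Y\approx K$, a flow $\Phi$ on $Y$, and an invariant subset $P=S^1\times\Pi$ on which $\Phi_t(\theta,p)=(\theta+t,p)$, such that:*

1. *every orbit converges to $P$ as $t\to\pm\infty$;*
2. *a dense set of points of $Y$ can be joined to $P$ by paths $\gamma$ for which the family $\{\Phi_t\circ\gamma:t\in\mathbb R\}$ is equicontinuous.*

*Proof.* On $N\times\mathbb R$, with coordinates $(x,y)$, put
$$u=1-\lambda(x)-y^2,\qquad W=\{u\ge0\},\qquad \mathcal X=-y\,\xi+\rho+\big(u+\tfrac12\xi\lambda\big)\partial_y .$$
The set $W$ is a compact manifold with boundary $\{u=0\}$. It projects onto $N$ with fibers that are intervals or points, so $W\approx K$. We have $\mathcal Xu=-2yu$, so $\mathcal X$ generates a flow on $W$.

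Over $P$ and $C_j$, the boundary of $W$ consists of upper and lower copies $P^\pm$ and $C_j^\pm$, on which $\pm y>0$. The function $\mathcal Xy$ is nonnegative and vanishes exactly on these copies. Hence every limit set is contained in one of them.

Let $\Omega$ be the set of points which converge to $P^+$ in the future and to $P^-$ in the past. Consider an interior point of $W$. The equation $u'=-2yu$ prevents it from converging to a lower copy in the future or to an upper copy in the past. Near $C_j^\pm$ we have $a'=ya$. So an orbit which converges to $C_j^+$ in the future, or to $C_j^-$ in the past, meets the set $\{a=0\}$. Thus $\operatorname{int}W\setminus\Omega$ lies in countably many submanifolds of codimension at least two.

The set $U^+=\{(x,y)\in W: x\in S^1\times\Pi',\ y\ge\frac12\}$ is a forward invariant neighborhood of $P^+$. On it $y$ increases to $1$, uniformly by Dini's theorem, and so the collar coordinate tends uniformly to $0$. The coordinate $\theta$ has speed one, and the remaining coordinates are constant. Hence the forward flow is equicontinuous on $U^+$. The same holds for the backward flow near $P^-$.

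It follows that $\Omega$ is open, and that the whole flow is equicontinuous on each compact subset of $\Omega$. By the codimension estimate, $\Omega$ is dense and path connected. It contains $P\times\{0\}$.

Let $A\subset W$ be the part lying over $P\cup Z_1\cup\dots\cup Z_m$. It is an invariant compact ANR containing all limit sets. Define $q:A\to P$ by forgetting $y$ and sending a point of $Z_j$ with coordinate $\theta$ to $(\theta,p_j)$. The map $q$ has contractible fibers. By (N2) and (N4) it carries the flow to the rotation of $P$.

Put $Y=W\cup_qP$. By (Q6) and (Q2), $Y$ is an ANR and $Y\approx W$. The flow descends to $Y$ and satisfies (1). For (2), project to $Y$ the paths in $\Omega$ which start in $P\times\{0\}$. $\square$

**Theorem 1.** *Let $K$ be a compact connected ANR with $\chi(K)=0$, and let $G$ be a nontrivial countable torsion-free abelian group. Then $G$ acts freely and minimally on $K\times Q$.*

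*Proof.* By (Q1) we may assume that $K$ is a polyhedron. Embed $G$ in $\mathbb R$ with $G\cap\mathbb Q=\{0\}$, and let $G$ act on $Y$ through $\Phi$. By Proposition 2(1), a fixed point of $\Phi_t$, $t\neq0$, lies in $P$. So this action is free.

The group $G$ acts by translating coordinates on
$$Q_G=\Big\{\mu\in[0,1]^G:\sum_g\mu(g)\le1\Big\}.$$
This is an infinite-dimensional compact convex set, hence a Hilbert cube by Keller's theorem. We apply Proposition 1 to the diagonal action on $M=Y\times Q_G$, which is homeomorphic to $K\times Q$.

Cover $\Pi$ by finitely many closed cells $\Delta_i$, choose distinct rational $\theta_i\in S^1$, and let
$$F=\bigcup_i\{\theta_i\}\times\Delta_i\times\{0\}\subset P\times Q_G.$$
This is a $Z$-set with pairwise disjoint translates. Under a nonzero element of $G$, every point of $M$ converges to $P\times\{0\}$, where this element acts by an irrational rotation. So every orbit closure contains a circle $S^1\times\{p\}\times\{0\}$ and meets $F$.

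Given an open $V\neq\emptyset$, choose $(y,\mu)\in V$ and a path $\gamma$ from $P$ to $y$ as in Proposition 2(2). Contract $F$ inside $P\times\{0\}$ to the point $(\gamma(0),0)$. Then follow $\gamma$, and finally follow the segment from $0$ to $\mu$ in $Q_G$. The $G$-translates of each of these three homotopies are equicontinuous. $\square$

## 4 Slovak ANRs

We now remove all homeomorphisms which do not belong to the acting group. An *almost 1-1 extension* is an equivariant surjection whose singleton fibers are dense in its domain. Such an extension of a minimal action is minimal.

**Theorem 2.** *Let a countably infinite group $G$ act freely and minimally on $M$. Assume that $M$ is a compact connected $Q$-manifold, or that $M$ is a closed connected smooth manifold of dimension at least $6$ and the action is smooth. Then there is an almost 1-1 extension $\pi:X\to M$ such that $X$ is a compact ANR, $X\approx M$, $\dim X\le\dim M$, and $H(X,X)=G$.*

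*Proof.* **Edges.** Choose a dense sequence $x_0,x_1,\dots$ of points from distinct orbits. Join $x_n$ to $x_{n+1}$ by an arc $e_n$. Call the arcs $ge_n$ *edges*, and write $e^\circ$ for the edge $e$ without its endpoints.

We may assume that the sets $ge_n^\circ$ are pairwise disjoint and contain no endpoints, and that the edges are $Z$-sets or smooth arcs, respectively. This follows from Lemma 1 in the first case and from transversality in the second.

Each edge $e$ lies in an open subset $\mathbb R^2\times Z$ of $M$ as the segment $[0,1]\times\{0\}\times\{z_0\}$. In the smooth case $Z$ is a Euclidean space. In the other case $Z=Q\times[0,1)$, and we use (Q4) to move a standard segment onto $e$. Denote points of this chart by $(s,t,z)$, and write $|z|$ for the distance from $z$ to $z_0$.

**The local model.** A *profile* is a compactly supported continuous function $\omega:\mathbb R\times Z\to[0,1]$ such that $\omega(s,z_0)>0$ exactly for $0<s<1$. Put
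$$v(s,t,z)=\tfrac12\big(\omega(s,z)-|t|\big)^+\,\frac{t}{|t|+|z|}.$$
Extended by zero, this is a continuous function on $M\setminus e^\circ$. Its limit values at $(s,0,z_0)\in e^\circ$ fill the interval $|v|\le\frac12\omega(s,z_0)$. We need two observations.

First, for fixed $(s,z)$ the function $t\mapsto t+v$ is strictly increasing. Its only possible jump is filled by the limit values just described. Therefore
$$(s,t,z,v)\mapsto(s,t+v,z)$$
defines a homeomorphism from the closure of the graph of $v$ onto $M$. It is the identity outside $\{|t|<\omega\}$. It maps the part over $e$ onto a disc, which we call the *lens*. The closure of the graph of $|v|$ is obtained by folding the lens along $t=0$.

Second, the functions $v$ given by two profiles differ near $e^\circ$ by a positive continuous factor. So the closures of the graphs are homeomorphic over $M$. In particular, we can shrink $\{|t|<\omega\}$ into any given open neighborhood of $e^\circ$.

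**The space.** Choose a profile for each $e_n$, let $u_{e_n}=|v|$, and put $u_{ge_n}=u_{e_n}\circ g^{-1}$. Let $\mathcal E$ be the set of edges, and let $D=M\setminus\bigcup_e e^\circ$. Define $X\subset M\times[0,1]^{\mathcal E}$ as the closure of the graph of $(u_e)_{e\in\mathcal E}$ over the dense set $D$.

The group $G$ acts on $X$, moving the first coordinate and permuting the others. The fibers of the projection $\pi:X\to M$ are points over $D$. Over $e^\circ$ they are arcs parametrized by $u_e$. Thus $\pi$ is an almost 1-1 extension with connected fibers, and it restricts to a homeomorphism $\pi^{-1}(D)\to D$.

Enumerate the edges, and let $X_k$ be the projection of $X$ to $M$ and the first $k$ further coordinates. By the second observation, we may compute $X_k$ using profiles for which the $k$ regions $\{|t|<\omega\}$ are disjoint. By the first, $X_k$ is then obtained from $M$ by folding $k$ discs which meet at most in their tips. So $X_k$ is an ANR by (Q6), and $\dim X_k\le\dim M$.

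The maps $X_{k+1}\to X_k$ have contractible fibers, and $X$ is their inverse limit. By (Q2) and (Q5), $X\times Q$ is homeomorphic to $M\times Q$. Hence $X$, a retract of $X\times Q$, is an ANR. Also $\dim X\le\dim M$.

**Singular points.** The set $\Lambda_e=\pi^{-1}(e)$ is a folded lens, hence a disc. Let $x\in\Lambda_e$ have $u_e(x)>0$. On a small neighborhood of $x$ the coordinate $u_e$ is positive, so $t\neq0$ off $\Lambda_e$. Thus $\Lambda_e$ splits this neighborhood into the parts $t>0$ and $t<0$. Both parts accumulate at $x$, so $x$ is singular.

Now let $\pi(x)\in D$, and suppose that $V$ and $F$ witness that $x$ is singular. Choose a connected open $O\ni\pi(x)$ with $\pi^{-1}(O)\subset V$. The set $\pi(F)\cap D$ is homeomorphic to a subset of $F$, and $\pi(F)\setminus D$ lies in countably many arcs. By the addition theorem [HW], $\dim\pi(F)\le4$.

By (Q7), $O\setminus\pi(F)$ is connected and dense in $O$. Its preimage is connected, because $\pi$ is closed and has connected fibers. This preimage is dense in $\pi^{-1}(O)$ and misses $F$. So only one of the two parts of $V\setminus F$ can meet $\pi^{-1}(O)$, a contradiction.

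Consequently $\Sigma(X)$ is the disjoint union of the sets $\Sigma(X)\cap\Lambda_e$. Each of them contains the disc $\Lambda_e$ minus its crease $\{u_e=0\}$, and omits the two tips. So each is path connected, closed in $\Sigma(X)$, and dense in $\Lambda_e$. The points $\pi^{-1}(x_n)$ are dense in $X$, and Lemma 2 applies. $\square$

**Theorem 3.** *Let $K$ be a compact connected ANR and let $G$ be a nontrivial countable torsion-free abelian group. The following are equivalent:*

1. *$\chi(K)=0$;*
2. *$G$ acts freely on some compact ANR homotopy equivalent to $K$;*
3. *$G$ acts freely and minimally on $K\times Q$;*
4. *there is a compact ANR $X\approx K$ such that $H(X,X)$ is isomorphic to $G$ and acts freely and minimally.*

*In particular, $K$ is homotopy equivalent to a Slovak ANR if and only if $\chi(K)=0$.*

*Proof.* Theorem 1 gives (1)⇒(3), and Theorem 2 gives (3)⇒(4). The implication (4)⇒(2) is trivial. Under (2), a nontrivial element of $G$ has no periodic point, so (1) follows from Fuller's theorem [Fu]. $\square$

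**Corollary 1.** *Every finitely presented group is the fundamental group of a Slovak ANR. There are finite-dimensional Slovak ANRs homotopy equivalent to the tori $\mathbb T^n$, $n\ge6$, and to the spheres $S^{2k+1}$, $k\ge3$.*

*Proof.* Wedging a presentation complex with 2-spheres or 3-spheres makes its Euler characteristic zero. For the second statement, apply Theorem 2 to a minimal rotation of $\mathbb T^n$, or to a minimal diffeomorphism of $S^{2k+1}$ [FH]. $\square$

The spaces produced by Theorem 3 are infinite-dimensional, and we do not know whether this can be avoided.

**Question 1.** Which finite complexes are homotopy equivalent to a finite-dimensional Slovak ANR?

## 5 Arbitrary countable groups

In this section $G$ is any countably infinite group. We first construct a locally connected minimal subshift of $Q^G$, where $Q=[0,1]^{\mathbb N}$ and $(gx)(h)=x(g^{-1}h)$. Then we make it rigid by gluing.

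The numbers $x_i(h)$ are the *entries* of $x$. Let $\Delta(x,y)=\{h:x(h)\neq y(h)\}$. Fix finite sets $\{1\}=B_0\subset B_1\subset\cdots$ exhausting $G$, and put
$$N_j(x)=\{y:|x_i(h)-y_i(h)|\le1/j\ \text{ for } h\in B_j,\ i\le j\}.$$

We construct nonempty closed invariant sets $Q^G=Y_0\supset Y_1\supset\cdots$ and finite symmetric sets $\{1\}=D_0\subset D_1\subset\cdots$ with the following properties.

- **(S)** For $x,y\in Y_k$ and $A\subset G$, some $z\in Y_k$ equals $y$ on $A$ and equals $x$ outside $AD_k$.
- **(P)** Any $x,y\in Y_k$ are joined by a path in $Y_k$ which is constant at all coordinates outside $\Delta(x,y)D_k$.

Both are clear for $k=0$. Suppose $Y_{k-1}$ is given, and write $D=D_{k-1}$ and $W_k=B_{k-1}D^2$. We make four choices, dropping the index $k$ when possible.

- By compactness and (S), there are $y^*\in Y_{k-1}$ and a finite set $L\subset G$ with this property: for each $x\in Y_{k-1}$ there is $g$ with $gB_k\subset L$ and $g^{-1}y^*\in N_k(x)$.
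- Let $E=E_k$ be a finite symmetric set containing $1$, $LD^3$, $W_k$ and $C_{k-1}\cdots C_1W_k$.
- Let $C=C_k$ consist of four elements with $c^{-1}c'\notin E^4$ for $c\ne c'$. Then no left translate of $E$ meets two of the sets $cE$.
- Let $F$ be a finite symmetric set containing $D$, $CE$ and $\big(CE(CE)^{-1}\big)^2$. Put $D_k=F^5$.

A set $S\subset G$ is *separated* if $s^{-1}s'\notin F$ for distinct $s,s'\in S$. In that case the sets $sCE$ are disjoint, and a left translate of $CE$ meets at most one of them.

A *$k$-net* is a set $T=\{t_s:s\in S\}$, where $S$ is a maximal separated set and $t_s\in sC$. Its *body* is $TL$. By our choices:
$$\text{for each } g,\text{ the body of a net meets at most one of the four sets } gcE.\tag{5.1}$$
A configuration $x$ *carries* $T$ if $x_i(th)=y_i^*(h)$ for all $t\in T$, $h\in L$ and $i\le k$. Let $Y_k$ be the set of $x\in Y_{k-1}$ which carry some $k$-net. This set is closed and invariant. Membership in $Y_k$ does not depend on the entries with $i>k$.

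By (S), a point of $Y_{k-1}$ can be made equal to $ty^*$ on $tLD$, within $Y_{k-1}$ and with no change outside $tLD^2$. We call this *writing at $t$*. Passing to a limit, we can write at infinitely many $t$, provided the sets $tE$ are disjoint. In particular $Y_k\ne\emptyset$.

The constraints defining $Y_j$ prescribe only finitely many values of entries. Call these values *$j$-special*, and choose $\eta_j\in(0,1/j)$ smaller than the distance between any two of them. Say that $x,y$ are *$j$-close* if $|x_i(h)-y_i(h)|<\eta_j$ for $h\in B_jD_j$ and $i\le j$.

**Lemma 5.** *The set $Y_k$ satisfies (S) and (P). Moreover, if $1\le j\le k$ and $x,y\in Y_k$ are $j$-close, then the path in (P) can be chosen inside $N_j(x)$.*

*Proof.* We use induction on $k$. Let $x,y$ carry nets $T_x,T_y$, coming from maximal separated sets $S_x,S_y$.

*Property (S).* Extend the separated set $(S_y\cap AF^2)\cup(S_x\setminus AF^3)$ to a maximal one, $S$. By the maximality of $S_x$ and $S_y$, the set $S$ agrees with $S_y$ on $AF$ and with $S_x$ outside $AF^4$.

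Take a point of $Y_{k-1}$ equal to $y$ on $AF^2$ and to $x$ outside $AF^3$. On $sCE$ it equals $y$ if $s\in AF$, and it equals $x$ if $s\notin AF^4$. For each remaining $s\in S$, write at one point of $sC$. This changes nothing on $A$ or outside $AF^5$, and the result carries a $k$-net.

*Property (P).* Let $\Delta=\Delta(x,y)$. We define a net $T$ based on $S_x$. If $s\notin\Delta F$, let $t_s$ be the point of $T_x$ in $sC$. If $s\in\Delta F$, choose $t_s\in sC$ so that $t_sE$ misses $W_k$ and the bodies of $T_x$ and $T_y$. Each of these three sets excludes at most one of the four candidates, by (5.1) and $W_k\subset E$.

Write at all the points $t_s$ with $s\in\Delta F$, in both $x$ and $y$, obtaining $x'$ and $y'$. By (P) for $Y_{k-1}$, there are paths from $x$ to $x'$ and from $y$ to $y'$ which are constant outside the corresponding sets $t_sE$. They carry $T_x$ and $T_y$, respectively, so they lie in $Y_k$.

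The points $x',y'$ both carry $T$ and agree on $TLD$. The path between them given by (P) for $Y_{k-1}$ is therefore constant on $TL$, so it also lies in $Y_k$. All three paths are constant outside $\Delta F^3$.

*The last statement.* If $j<k$, the first two paths are constant on $W_k\supset B_jD_j$. So $x',y'$ are still $j$-close, and we apply the inductive hypothesis to the third path.

If $j=k$, we first move $x$ and $y$ linearly until they agree on $B_kD_k$. For each entry there, the common target value is that of $x$ when $i\le k$ and this value is $k$-special. Otherwise it is that of $y$. By the choice of $\eta_k$, no special entry with $i\le k$ moves in either point. So these segments lie in $Y_k\cap N_k(x)$, and they are constant outside $\Delta$. The path given by (P) between their ends is constant on $B_k$. $\square$

Put $Y=\bigcap_kY_k$. The action on $Y$ is minimal: by the choice of $y^*$, every orbit meets $N_k(x)$ for all $x\in Y$ and all $k$. By (P), $Y$ is connected.

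If $x,y\in Y$ are $j$-close, they are joined in every $Y_k$ by a path inside $N_j(x)$. A Hausdorff limit of these paths is a subcontinuum of $Y\cap N_j(x)$ containing $x$ and $y$. Hence $Y$ is a Peano continuum.

**Lemma 6.** *There is $w\in Y$ which carries, for every $k$, a $k$-net whose body misses $W_k$. It can be chosen with pairwise distinct values $w(h)$, $h\in G$.*

*Proof.* Fix $m$ and a point $x\in Y$ carrying nets $T_1,\dots,T_m$. Put $g_{m+1}=1$. For $k=m,\dots,1$, use (5.1) to choose $g_k\in g_{k+1}C_k$ such that $g_kE_k$ misses the body of $T_k$. Then
$$g_1W_k\subset g_kC_{k-1}\cdots C_1W_k\subset g_kE_k .$$
So $g_1^{-1}x$ has the required nets for all $k\le m$. By compactness we obtain $w$.

The entries $w_i(h)$ with $h\in W_i$ are not constrained by any of these nets. Choose distinct indices $i(h)$ with $h\in W_{i(h)}$. Change $w_{i(h)}(h)$ so that it differs from $w_{i(h)}(h')$ for all $h'\neq h$. $\square$

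Let $H_l$ be the set of points of $Y_l$ which equal $w$ outside $B_lD_l$. The *$l$-tail* of $x$ is the sequence $(x_i(1))_{i>l}$. By Lemma 6, every point of $Y_l$ which equals $w$ outside $W_{l+1}=B_lD_l^2$ belongs to $Y$. We record two consequences.

- **(H1)** The sets $H_l$ are contained in $Y$ and increase with $l$. By (S), their union is dense in $Y$.
- **(H2)** A path given by Lemma 5 between two points of $H_l$ lies in $Y$. It remains in $Y$ if the $l$-tails of its points are changed arbitrarily.

**Theorem 4.** *For every countably infinite group $G$ there is a Peano continuum $X$ such that $H(X,X)$ is isomorphic to $G$ and acts minimally on $X$.*

*Proof.* Fix an increasing continuous function $\tau:[0,\infty)\to(\frac14,\frac34)$. By (H1) and (H2), there is a dense sequence $(x_n)_{n\geq0}$ in $\bigcup_lH_l$ such that a tail of $x_n$ is constantly equal to $\tau(n)$.

For each $n$ choose $l_n\ge n$ such that $x_n,x_{n+1}\in H_{l_n}$ and both have constant $l_n$-tails. By (H2), they are joined by a path $r(t)$, $n\le t\le n+1$, whose $l_n$-tail is constantly $\tau(t)$. Let $r^\pm(t)$ be obtained from $r(t)$ by adding $\pm(t-n)(n+1-t)$ to the first entry of this tail. These points lie in $Y$.

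The limit of the tail of $r^\pm(t)$ determines $t$. Moreover, $r^\pm(t)$ differs from $w$ at only finitely many coordinates, while $gw$ and $w$ differ at all coordinates for $g\ne1$. Therefore the sets
$$\{gr^+(t),gr^-(t)\}\qquad(g\in G,\ t\ge0)$$
are pairwise disjoint. They are singletons exactly for integer $t$.

Collapse each of these sets to a point, and let $\kappa:Y\to X$ be the quotient map. For $n\le t\le n+1$, the two points differ only in the entry with index $l_n+1$ at the coordinate $g$. So for every $\varepsilon>0$, only finitely many pairs $(g,n)$ give classes of diameter greater than $\varepsilon$. The equivalence relation is thus closed, and $X$ is a Peano continuum with a minimal action of $G$.

Put $\Sigma_n=\kappa\big(r^+((n,n+1))\big)$. We show that $\Sigma(X)=\bigcup_{g,n}g\Sigma_n$. Lemma 2, applied with the points $\kappa(x_n)$, will then finish the proof.

Let $x=\kappa(r^+(t))\in\Sigma_n$. Choose disjoint open neighborhoods $O^\pm$ of $r^\pm(t)$ so small that every class meeting both belongs to the arc $\overline{\Sigma_n}$. The classes contained in $O^+\cup O^-$ form an open neighborhood $V$ of $x$. The set $V\setminus\overline{\Sigma_n}$ splits into the classes contained in $O^+$ and those contained in $O^-$. By (H1) and (H2), every nonempty open subset of $Y$ contains a Hilbert cube, so arcs are nowhere dense in $Y$. Hence both parts accumulate at $x$, and $x$ is singular.

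Any point $x\in X$ outside the sets $g\Sigma_n$ has a single preimage $\tilde x$. Suppose that $x$ is singular, as witnessed by $V\setminus F=V_1\sqcup V_2$. Then $\tilde x$ lies in the closures of both $\kappa^{-1}(V_1)$ and $\kappa^{-1}(V_2)$. Also $\dim\kappa^{-1}(F)\le2$, because $\kappa$ has finite fibers [HW].

By (H1), for suitable $j\le l$ there are $j$-close points $y_1,y_2\in H_l$ such that
$$y_1\in\kappa^{-1}(V_1),\qquad y_2\in\kappa^{-1}(V_2),\qquad Y\cap N_j(y_1)\subset\kappa^{-1}(V).$$
Join them in $N_j(y_1)$ by a path from Lemma 5, and let the $l$-tails vary freely. By (H2) we obtain a subset of $\kappa^{-1}(V)$ homeomorphic to the product of a Peano continuum with $Q$. It contains a Hilbert cube through $y_1$ and $y_2$. This cube is separated by the finite-dimensional closed set $\kappa^{-1}(F)$, contrary to (Q7). $\square$

**Question 2.** Can the continuum in Theorem 4 be chosen finite-dimensional? Can the action be made free for every $G$?
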